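# Element orders of direct powers and automorphic extensions of classical groups of large rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fix $k$, and let $L$ be a finite simple classical group of sufficiently large rank over an arbitrary finite field. We show that a finite group whose set of element orders lies between those of $L^k$ and $\operatorname{Aut}(L^k)$ has a quotient with socle $L^k$, up to an unavoidable ambiguity between types $B_n$ and $C_n$. For every $k\ge3$ we then determine exactly which of the powers $L^k$ are almost recognizable by their element orders.

## 1. Introduction

The *spectrum* $\omega(G)$ of a finite group $G$ is the set of its element orders. The group $G$ is *recognizable* if every finite group with the same spectrum is isomorphic to $G$. It is *almost recognizable* if there are only finitely many such groups up to isomorphism.

**Known results.** Vasil'ev and Staroletov [VS] completed the proof that the simple exceptional groups other than ${}^3D_4(2)$ are almost recognizable. Mazurov conjectured that a group isospectral to a simple classical group $L$ of large dimension lies between $L$ and $\operatorname{Aut}L$; this was proved in [V, GV1]. Grechkoseeva, Staroletov and Vasil'ev [GSV] have now solved the recognition problem for all simple groups.

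As noted in [GV2], the main open cases are now direct powers of simple groups and almost simple groups. Only particular families have been settled.

- Recognizable squares include $J_4^2$ (Gorshkov and Maslova), $Sz(q)^2$ for $q\ne32$ ([WVGZ], and Mazurov for $q=2^7$), and $J_1^2$ and ${}^2G_2(q)^2$ [LMVW].
- The strongest result on higher powers is due to Yang, Gorshkov, Staroletov and Vasil'ev [YGSV]: $PSL_n(2)^k$ is recognizable if $n$ is a power of $2$ and $n\ge56k^2$. They also show that many squares and cubes are not almost recognizable.
- Results on almost simple groups concern special families, such as symmetric groups and the groups in [GV2]; see the survey [GMSVY].

**New results.** A *classical group of size $n$ over $\mathbb F_q$* will mean one of the following simple groups, where $q=p^f$ and $\varepsilon=\pm1$:

- $PSL_n^\varepsilon(q)$, linear or unitary (*type A*);
- $PSp_{2n}(q)$, $P\Omega^\varepsilon_{2n}(q)$, or $\Omega_{2n+1}(q)$ with $q$ odd (*type BCD*).

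For odd $q$ we call $PSp_{2n}(q)$ and $\Omega_{2n+1}(q)$ *twins*.

**Theorem A.** *For every $k\ge1$ there is $c=c(k)$ with the following property. Let $L$ be a classical group of size $n\ge c$ over $\mathbb F_q$, and let $G$ be a finite group with*
$$\omega(L^k)\subseteq\omega(G)\subseteq\omega(\operatorname{Aut}(L^k)).$$
*Then $G$ has a normal subgroup $N$ such that*
$$S_1\times\dots\times S_k\le G/N\le\operatorname{Aut}(S_1\times\dots\times S_k),$$
*where each $S_t$ is isomorphic to $L$ or to its twin. Every prime divisor of $|N|$ divides $pf\prod_{i\le c}(q^i-1)$.*

The case $k=1$ applies to every almost simple group with socle $L$.

**Theorem B.** *Let $k\ge2$, and let $L$ be a classical group whose size $n$ is sufficiently large in terms of $k$. Consider the list*

- (i) $PSL_n^\varepsilon(q)$, *where $q-\varepsilon$ divides $n$;*
- (ii) $Sp_{2n}(q)$ *and* $\Omega^\pm_{2n}(q)$, *where $q$ is even;*
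- (iii) $P\Omega^\varepsilon_{2n}(q)$, *where* $q^n\equiv\varepsilon\pmod4$.

*Then the following hold.*

1. *If $L$ is in the list, then every finite group $G$ isospectral to $L^k$ satisfies $L^k\le G\le\operatorname{Aut}(L^k)$.*
2. *If $k\ge3$ and $L$ is not in the list, then $\omega(L^k\times Z_r)=\omega(L^k)$ for some prime $r$.*
3. *If $L=PSL_n(2)$ or $L$ is as in* (ii), *then $L^k$ is recognizable.*

*In particular, for $k\ge3$ the group $L^k$ is almost recognizable if and only if $L$ is in the list.*

Part 2 is elementary and overlaps with the examples in [YGSV]. The substance of Theorem B is that there is no other obstruction.

**Remarks.**

1. The size must grow with $k$, since for $k\ge|\pi(L)|$ the group $L^k$ is isospectral to a cyclic group.
2. Twins cannot be excluded. Let $B=\Omega_{2n+1}(q)$ and $C=PSp_{2n}(q)$. By [B, Corollaries 2 and 6], $\omega(B)\subseteq\omega(C)$, and the two sets contain the same $p'$-numbers. Hence $\omega(C^k)=\omega(C\times B^{k-1})$.
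3. If $L$ has no twin, Theorem A shows that $L^k$ is determined by its order and spectrum.
4. For $k=2$ and $L$ without a twin, the proof shows that $L^2$ is almost recognizable exactly when $\omega(L^2\times Z_r)\ne\omega(L^2)$ for all primes $r$. We do not decide almost recognizability for squares of twins, and we do not compute $c(k)$.

The proof uses the classification of finite simple groups, but no earlier recognition theorem. The idea of comparing products of greatest primitive divisors is taken from [VS]. Section 4 adapts Mazurov's use of Frobenius subgroups, and the weight arguments of Guralnick–Tiep and Zavarnitsine. The main new ingredient is Steps 2–6 of Section 3, which recover the field uniformly in $q$.

## 2. Preliminaries

We write $x_r$ and $x_\pi$ for the $r$-part and the $\pi$-part of an integer $x$, and $\pi(\cdot)$ for the set of prime divisors. An integer, a group or a group element *meets* a set of primes if it, or its order, is divisible by one of them. All classical groups below have large size.

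### 2.1. Tori

Let $X$ be classical of size $n$ over $\mathbb F_q$. Put $z=\varepsilon q$ in type A and $z=q$ otherwise.

A *block* $(a,\sigma)$ has a size $a\ge1$, a sign $\sigma=\pm1$ and a *number* $|z^a-\sigma|$. In type A all signs are $+1$. The *admissible* signs for $X$ are $+1$ in type A, $\varepsilon$ for $P\Omega^\varepsilon_{2n}(q)$, and both signs otherwise.

The maximal tori of $X$ are described by lists of blocks of total size $n$ whose signs have admissible product (see [BG]). Such a torus is a section of the direct product of the cyclic groups whose orders are the block numbers. Its order is the product of the block numbers divided by $D$, where
$$D=(q-\varepsilon)(n,q-\varepsilon),\qquad D=(4,q^n-\varepsilon),\qquad D=(2,q-1)$$
for $PSL_n^\varepsilon(q)$, for $P\Omega^\varepsilon_{2n}(q)$, and for the remaining groups, respectively. Every $p'$-element lies in a maximal torus.

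The *class* $R_i$ is the set of primes $r\ne p$ modulo which $z$ has order $i$. Its *weight* and *sign* are
$$(w(i),\sigma(i))=\begin{cases}(i/2,-1)&\text{in type BCD with $i$ even},\\ (i,+1)&\text{otherwise.}\end{cases}$$
We also speak of the weight and sign of a prime in $R_i$. For $i\ge3$ put $K_i=(z^i-1)_{R_i}$. Call $i$, and the class $R_i$, *large* if $n/2<w(i)<n$. The description of tori gives the following facts.

**(T1)** If a prime in $R_i$ divides the number of a block of size $a$, then $w(i)\mid a$. If $i\ge3$, then $K_i$ divides that number too.

**(T2)** If distinct indices $i_1,\dots,i_l\ge3$ have total weight less than $n$, then $K_{i_1}\cdots K_{i_l}\in\omega(X)$.

**(T3)** No element of $X$ meets two large classes, and $(\exp X)_{R_i}=K_i$ for large $i$.

**(T4)** Let $s_1,\dots,s_k$ be primes from distinct large classes, of weights $a_1,\dots,a_k$. Let $g\in X^k$ have order divisible by their product. Then each coordinate of $g$ has order divisible by exactly one $s_t$. Any power of a prime $r\neq p$ that divides the order of that coordinate divides the number of a block whose size is $a_t$ or at most $n-a_t$.

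### 2.2. Estimates

For $i\ge3$ we have
$$\Phi_i(z)=q^{\varphi(i)}\prod_{l\mid i}(1-z^{-l})^{\mu(i/l)},\tag{1}$$
and the product lies between $1/4$ and $4$.

The quotient $\Phi_i(z)/K_i$ is $1$, unless $i=er^a$ with $r\in R_e$ and $a\ge1$, in which case it is $r$. Thus it differs from $1$ for only $o(n)$ indices $i\le2n$. The product of these quotients divides $\operatorname{lcm}(1,\dots,2n)$. It follows that
$$\exp X=q^{O(n)}\prod_{i\ge3,\ w(i)<n}K_i,\tag{2}$$
where the first factor is an integer. Also
$$\frac{n}{\log n}\log q\ll\log K_i\ll n\log q\qquad(n/3<w(i)<n).\tag{3}$$

Put $(\beta,\gamma)=(1/2,\,3/\pi^2)$ in type A and $(\beta,\gamma)=(3/4,\,6/\pi^2)$ in type BCD. There are $\beta n+O(1)$ large indices. The standard totient sums give $\sum_{w(i)\le x}\varphi(i)=\gamma x^2+O(x\log x)$. Hence, with relative errors $O(\log n/n)$ uniform in $q$,
$$\log\exp X\sim\gamma n^2\log q,\qquad\sum_{i\text{ large}}\log K_i\sim\tfrac34\gamma n^2\log q.\tag{4}$$

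### 2.3. Spread systems

Fix $k$, put $\delta=1/(40k)$, and let $L$ be classical of size $n$.

A *pair* is a product $x=rs$ of two primes of weights $a$ and $b$, where $0.55n<a<0.6n$ and $|a+b-n|\le\delta n/3$. Its *length* is $a+b$, and its *sign* is the product of the signs of $r$ and $s$.

A *spread system* consists of pairs $x_1,\dots,x_k$ whose first weights satisfy
$$0.55+(2t-2)\delta<a_t/n<0.55+(2t-1)\delta.$$

**Lemma 1.** *Let $X_1,\dots,X_k$ be classical groups with the same type and the same $z$ as $L$. Suppose their sizes $m_t$ satisfy $|m_t-n|\le\delta n/3$.*

1. *A pair lies in $\omega(X_t)$ if and only if either its length is less than $m_t$, or its length is $m_t$ and its sign is admissible for $X_t$.*
2. *Let $x_1,\dots,x_k$ be a spread system, and let $g\in\prod X_t$ have order divisible by $\prod x_t$. Then there is a bijection between pairs and coordinates of $g$ under which each pair divides the order of its coordinate.*

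*Proof.* We have $2a>m_t$, $b<a<2b$ and $m_t-a<2b$. By (T1), a torus of order divisible by the pair has blocks of sizes exactly $a$ and $b$, with the signs of the two primes. This gives (1).

In (2), each coordinate meets exactly one of the $k$ first primes. The second weights $b_t$ are distinct and exceed $0.39n$, while the size remaining in each coordinate is less than $0.46n$. So each coordinate meets exactly one second prime. For $t'>t$ we have $a_{t'}+b_t>n+2\delta n/3$, so the corresponding primes cannot share a coordinate. This forces the stated matching. ∎

### 2.4. Three lemmas on finite groups

**Lemma 2.** *Suppose distinct primes $r_1,\dots,r_l$ divide the orders of distinct factors of a chief series of $G$. If no element order of $G$ is divisible by more than $k$ of them, then $l\le k(k+3)/2$.*

*Proof.* We first show, by induction on $l$, that $G$ has a solvable subgroup of order divisible by $r_1\cdots r_l$. A solvable subgroup of a quotient is the image of a solvable subgroup: take a minimal supplement. So we may assume that the lowest of the chosen factors is a normal subgroup $A$, with prime $r_1$. Let $R$ be a Sylow $r_1$-subgroup of $A$. By the Frattini argument and induction in $G/A$, the group $N_G(R)$ has a solvable subgroup $H$ of order divisible by $r_2\cdots r_l$. Then $RH$ is as required.

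Now pass to a Hall $\{r_1,\dots,r_l\}$-subgroup and apply Zhang's theorem [Z]: if every element order of a solvable group has at most $k$ prime divisors, then the group order has at most $k(k+3)/2$. ∎

Call a prime $s$ *suitable* for a classical group of size $m$ if $s$ is not a Fermat prime and lies in a class of that group of index at least $3$ and weight at most $m-2$. Note that a prime in $R_i$ is not a Fermat prime unless $i$ is a power of $2$.

**Lemma 3.** *Let $H/K=S$ be classical of characteristic $v$, and let $s\nmid|K|$ be suitable for $S$. Then $H$ has an element $x$ of order $s$ that fixes a nonzero vector in every nonzero $\mathbb F_rH$-module $V$, for all primes $r\ne s,v$.*

*Proof.* The prime $s$ divides the order of the parabolic subgroup $P$ stabilizing a singular point, and $C_S(O_v(P))\le O_v(P)$. Choose $x$ of order $s$ with image in $P$. By coprime action, $x$ normalizes a Sylow $v$-subgroup $Q$ of the preimage of $O_v(P)$. Then $[Q,x]\not\le K$.

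We use the Hall–Higman–Shult theorem [A, (36.2)]. It says that if $x$, of odd non-Fermat prime order $s$, acts nontrivially on a $v$-group with $v\ne s$, then $x$ has a nonzero fixed vector in every faithful module for the semidirect product over $\mathbb F_r$, where $r\ne s,v$.

So if $C_V(x)=0$, then $[Q,x]\le C_H(V)$, and hence $H=C_H(V)K$. The normal subgroup $C_H(V)$ then has index prime to $s$ and contains $x$, a contradiction. ∎

**Lemma 4.** *Let $M/N=S_1\times\dots\times S_l$ be a product of classical groups. Let $s_1,\dots,s_l$ be distinct primes not dividing $|N|$, with $s_t$ suitable for $S_t$. If $r\in\pi(N)$ is not the characteristic of any $S_t$, then $rs_1\cdots s_l\in\omega(M)$.*

*Proof.* Use induction on $l$, the case $l=0$ being trivial. By the Frattini argument we may assume that a Sylow $r$-subgroup $R$ of $N$ is normal in $M$. Apply Lemma 3 to the preimage of $S_1$ acting on $\Omega_1(Z(R))$. We obtain $x$ of order $s_1$ with $r\in\pi(C_N(x))$.

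Let $M_0$ be the preimage of $S_2\times\dots\times S_l$. Since $\langle x\rangle$ is a Sylow subgroup of $N\langle x\rangle$ and $[M_0,x]\le N$, the Frattini argument gives $M_0=NC_{M_0}(x)$. Apply induction to $C_{M_0}(x)$ and multiply the resulting element by $x$. ∎

## 3. Proof of Theorem A

Suppose the theorem fails for some $k$. Take a sequence of counterexamples $(L,G)$ with $c\to\infty$, so that $n\to\infty$. The field size $q$ may vary arbitrarily.

We pass to subsequences freely. Implied constants may depend on $k$ and on the sequence, but not on its term. It suffices to prove the structural conclusion along a subsequence, together with the assertion about $\pi(N)$ with a bounded number in place of $c$.

### Step 0. Ordinary primes and thin sets

Put $\Delta=2pf(q^2-1)k!$, and call a prime *ordinary* if it does not divide $\Delta$. No ordinary prime divides $|\operatorname{Out}(L^k)|$. Hence
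$$x\in\omega(G)\iff x\in\omega(L^k)\qquad\text{whenever }(x,\Delta)=1.\tag{5}$$

For $i\ge3$ write $K_i=\kappa_id_i$, where $\kappa_i$ is the largest divisor prime to $\Delta$, and put $P_i=\pi(\kappa_i)$. A prime $r\mid d_i$ is odd and divides $f\,k!$, and
$$(K_i)_r=(q^{r-1}-1)_r=(p^{r-1}-1)_r\,f_r.$$
Therefore
$$\prod_i d_i\le fp^{f+k^2}=q^{O(1)}.\tag{6}$$
So (3) also holds for $\kappa_i$. Since $\exp G$ divides $k!\,|\operatorname{Out}L|\exp L$, formula (2) also holds for $\exp G$.

Call a set $\pi$ of primes *thin* if $\log(\exp G)_\pi=O(n\log q)$. By (2) and (6), the following sets are thin:

- the set of non-ordinary primes;
- any union of classes of total weight $O(n)$;
- $\pi(x)$ for any $x\in\omega(G)$.

For the last item, note that by (5) and (T1) the relevant $K_i$ divide numbers of blocks of total size $kn$. For the same reason, an element of $G$ meets only $O(1)$ sets $P_i$ with $w(i)>n/3$. By (5) and (T3),
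$$\text{an element of $G$ meets at most $k$ sets $P_i$ with $i$ large.}\tag{7}$$

We shall several times discard $O(1)$ large indices. Those that remain are called *good*, as are the corresponding sets $P_i$.

### Step 1. The main section of $G$

Fix a chief series of $G$, and join a large index $i$ to each factor that meets $P_i$. By (7) and Lemma 2, a maximal matching in this bipartite graph has bounded size. Discard the matched indices. The remaining indices are joined only to matched factors.

Along a subsequence, the degree of each matched factor is bounded or tends to infinity. Discard the neighbours of those of bounded degree, and call the other matched factors $F_1,\dots,F_l$. Each of these is nonabelian. By (7) it is a product of at most $k$ simple groups.

Let $N$ be the intersection of the centralizers of the $F_a$. Let $M$ consist of the elements that induce inner automorphisms on every $F_a$. Then $M/N$ embeds in $\prod F_a$.

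The nonabelian composition factors of $G/M$ have order at most $k!$, by the Schreier conjecture. Also $N$ centralizes each $F_a$. So no $F_a$ is $G$-isomorphic to a chief factor above $M$ or below $N$. By the Jordan–Hölder theorem, $M/N\cong\prod F_a$. Thus
$$M/N=S_1\times\dots\times S_h\le G/N\le\operatorname{Aut}(M/N),\qquad h=O(1).$$
Each simple group $S_t$ meets an unbounded number of good sets, and no good set meets $|N||G/M|$. Clearly
$$x\in\omega(G)\iff x\in\omega(M/N)\qquad\text{whenever }(x,|N||G/M|)=1.\tag{8}$$

### Step 2. Each $S_t$ is classical of unbounded size

Let $\nu_t\ge1$ be the largest $\nu$ with the following property: there is an unbounded number of pairwise disjoint $\nu$-sets $I$ of good indices such that some element of $S_t$ meets $P_i$ for all $i\in I$. By (7), $\nu_t\le k$. We pass to a subsequence on which all these unbounded numbers tend to infinity.

Discard the union of a maximal disjoint family of such $(\nu_t+1)$-sets. Now every element of $S_t$ meets at most $\nu_t$ good sets. Choosing disjoint sets for the different $t$ and using (7), we get $\sum\nu_t\le k$.

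Take $k$ good indices $i$, and for each a divisor $x_i>1$ of $\kappa_i$. Then $\prod x_i\in\omega(L^k)$, so by (8) this product is the order of some $(g_1,\dots,g_h)\in M/N$. Counting the good sets met by the $g_t$, we obtain
$$\sum\nu_t=k,\quad\text{and each $|g_t|$ is the product of exactly $\nu_t$ of the $x_i$.}\tag{9}$$
In particular, for each $t$ fewer than $k$ good indices have $\kappa_i\notin\omega(S_t)$. Discard them, so that $\kappa_i\in\omega(S_t)$ for all good $i$ and all $t$.

If $S_t$ were sporadic or of Lie type of bounded rank, then $\pi(S_t)$ would be covered by $O(1)$ element orders. By (7), $S_t$ would meet only $O(1)$ good sets, which is false.

Suppose $S_t=\operatorname{Alt}_m$. By (7), at most $k$ good sets contain a prime not exceeding $m/(k+1)$. For any other good $i$, the element order $\kappa_i$ has at most $k$ prime divisors, so $\kappa_i\le m^k$. But
$$m\ll\log\exp\operatorname{Alt}_m\le\log\exp G\ll n^2\log q.$$
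This contradicts (3). Hence each $S_t$ is classical, and its size $m_t$ tends to infinity.

### Step 3. Matching the large classes

Fix $S=S_t$, of size $m$ over a field of order $u$ and characteristic $v$. Write $y,R'_j,K'_j,w',\beta',\gamma'$ for the analogues of $z,R_i,K_i,w,\beta,\gamma$. Call a prime *$S$-large* if it lies in a large class of $S$.

Put $\Lambda=\gamma n^2\log q$. By (4),
$$\sum_{i\text{ good}}\log\kappa_i=(\tfrac34+o(1))\Lambda,\qquad\log\exp S\le(1+o(1))\Lambda.$$
The product of the good $\kappa_i$ divides $\exp S$. By (4) for $S$, the primes that are not $S$-large contribute at most $(\frac14+o(1))\Lambda$ to $\log\exp S$. So the $S$-large primes contribute at least $(\frac12-o(1))\Lambda$ to $\sum\log\kappa_i$.

A single large class of $L$ or of $S$ contributes only $o(\Lambda)$. We can therefore choose $k$ primes lying in distinct good sets and in distinct large classes of $S$. By (9), a product of $\nu_t$ of them lies in $\omega(S)$. By (T3), $\nu_t=1$. This holds for every $t$, so **$h=k$**.

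The primes of $S$ that are not $S$-large are covered by $O(1)$ sets, in each of which any two primes divide a common element order. These sets are:

- $\{v\}$;
- $\pi(u^2-1)$;
- the union of the classes of index at least $3$ and weight less than $m/2$, by (T2);
- the individual classes of weight $m/2$ or $m$.

As $\nu_t=1$, each of these intersects at most one good set. Discard the corresponding indices. Now (T3) gives, for each good $i$, a large index $j(i)$ of $S$ with
$$\kappa_i\mid K'_{j(i)}.$$
The map $j$ is injective, since $K'_j\in\omega(S)$ and $\nu_t=1$.

We do this for every $t$. After discarding $O(1)$ more indices, every prime in a good set is suitable for every $S_t$.

### Step 4. The primes dividing $|N||G/M|$

Let $r\in\pi(N)$ be ordinary and different from the characteristics of the $S_t$. Let $b$ be its weight in $L$. We claim that $b=O(1)$.

Let $C$ be a sufficiently large constant, and suppose $b>C$. There are $k$ good indices whose weights exceed $n-C$ and are not divisible by $b$. Choose primes $s_1,\dots,s_k$ from the corresponding good sets. By Lemma 4 and (5), $rs_1\cdots s_k\in\omega(L^k)$. This contradicts (T4) and (T1).

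Next, $G/M$ has a subgroup of index at most $k!$ that embeds in $\prod\operatorname{Out}S_t$. This subgroup has a subnormal series with $O(1)$ cyclic factors. Hence $\pi(G/M)$ is covered by $O(1)$ element orders of $G$.

Let $E$ consist of the non-ordinary primes and the prime divisors of $|N||G/M|$. By Step 0,
$$E\text{ is thin and intersects only $O(1)$ sets $P_i$ with }w(i)>n/3.\tag{10}$$

### Step 5. The matching is almost exact

Fix a factor, say $S=S_1$. Let $Y$ be the set of $S$-large primes that lie in no good set. We show that **$Y$ is thin**. All weights in this step are taken in $L$.

Let $C$ be a sufficiently large constant and let $x\ge2C$. We claim that the primes of $Y\setminus E$ have fewer than $k$ distinct weights $b$ satisfying
$$x<b\le3x/2,\qquad b<n/2-C.$$

Suppose instead that $r_1,\dots,r_k\in Y\setminus E$ have distinct such weights $b_1,\dots,b_k$. Put $b_0=0$. Choose distinct good indices $i_0,\dots,i_k$ such that, for each $t$:

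- $n-b_t-C<w(i_t)<n-b_t$;
- none of $b_1,\dots,b_k$ divides $w(i_t)$;
- $R'_{j(i_t)}$ contains none of $r_1,\dots,r_k$.

This is possible because the number of forbidden weights in each interval is bounded independently of $C$. Choose $s_t\in P_{i_t}$.

By (T2), $\prod_{t=1}^kr_ts_t\in\omega(L^k)$. By (8), this number is the order of some $(g_1,\dots,g_k)\in M/N$. Each $|g_t|$ is divisible by exactly one of $s_1,\dots,s_k$. By (T3) for $S$ and the third condition above, none of $r_1,\dots,r_k$ divides $|g_1|$.

Replace $g_1$ by an element of order $s_0$. The order of the new element is the product of $r_1\cdots r_k$ and $k$ of the primes $s_0,\dots,s_k$, including $s_0$. By (5), it is the order of some $g\in L^k$.

Each coordinate of $g$ involves exactly one $s_t$, and the block belonging to $s_t$ has number prime to $r_1\cdots r_k$. The other blocks of that coordinate have total size less than $b_t+C\le2x$. Two primes of distinct weights greater than $x$ need total size greater than $2x$, whether they use one block or two. So each coordinate involves at most one of $r_1,\dots,r_k$, and the coordinate of $s_0$ involves none. This contradiction proves the claim.

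Now sum over a geometric progression of values of $x$. Add the $O(1)$ classes whose weight is at most $2C$, lies in $[n/2-C,n/2]$, or equals $n$, and the large classes that are not good. We find that the classes intersecting $Y\setminus E$ have total weight $O(n)$. So $Y$ is thin.

For good $i$ write $K'_{j(i)}=\kappa_ic_i$. We have $(\exp G)_{P_i}=\kappa_i$ by (5) and (T3), and $j$ is injective. Hence $\pi(c_i)\subseteq Y$. Likewise $R'_j\subseteq Y$ for every $j$ in the set $J$ of large indices of $S$ not of the form $j(i)$. All the numbers in the following product are pairwise coprime divisors of $\exp G$, so
$$\prod_{i\text{ good}}c_i\cdot\prod_{j\in J}K'_j\le q^{O(n)}.\tag{11}$$

### Step 6. Recovering the field

**(a) An approximation.** Since $j$ is injective, $m\gg n$. By (4), (6) and (11),
$$\gamma'm^2\log u=\gamma n^2\log q\,\bigl(1+O(\log n/n)\bigr).$$
Some good $i$ has $\log\kappa_i\gg n\log q$, so $m\log u\gg n\log q$. Consequently $m\asymp n$ and $\log u\asymp\log q$.

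By (3) and (11), $|J|=O(\log n)$. Counting large indices gives $\beta'm=\beta n+O(\log n)$. Therefore
$$\frac{\log u}{\log q}=\theta+O\!\left(\frac{\log n}{n}\right),\qquad\theta=\frac{\gamma\beta'^2}{\gamma'\beta^2}\in\Bigl\{1,\frac98,\frac89\Bigr\}.\tag{12}$$
Here $\theta=1$ exactly when $L$ and $S$ have the same type.

**(b) Exact equalities.** By (6), (11) and §2.2, there is a constant $A$ such that all but $n/100$ of the large indices $i$ are good and satisfy
$$\Phi_i(z)=K_i,\qquad\Phi_{j(i)}(y)=K'_{j(i)},\qquad c_i,d_i\le q^A.$$
Let $I$ be the set of these indices. For $i\in I$ put
$$\rho_i=\Phi_{j(i)}(y)/\Phi_i(z)=c_i/d_i.$$

Put $B=2A+100$. Choose a constant $T$ with $4(q^{-T}+u^{-T})\le q^{-B}$; this is possible since $\log u\asymp\log q$. The *pattern* of $i$ is the list of the numbers $\mu(i/l)$ and $\mu(j(i)/l)$ for $l\le T$, where $\mu$ vanishes on non-integers. There are $O(1)$ patterns.

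Let $i,i'\in I$ have the same pattern, and put
$$U=\varphi(j(i))-\varphi(j(i')),\qquad Q=\varphi(i)-\varphi(i').$$
The factors with $l\le T$ in (1) cancel, so
$$\bigl|\log(\rho_i/\rho_{i'})-U\log u+Q\log q\bigr|\le q^{-B}.\tag{13}$$

The function $\varphi$ takes only $o(n)$ values on $[1,2n]$. Indeed, for every fixed $a$, the number $2^a$ divides $\varphi(i)$ for all $i$ outside a set of density zero. Moreover
$$\varphi(j(i))\log u-\varphi(i)\log q=O(\log q)\qquad(i\in I),$$
so $\varphi(i)$ leaves $O(1)$ possibilities for $\varphi(j(i))$. Thus the triple consisting of the pattern, $\varphi(i)$ and $\varphi(j(i))$ takes $o(n)$ values. So all but $o(n)$ indices $i\in I$ share their triple with some $i'\ne i$.

For such $i,i'$, inequality (13) gives $|\log(c_id_{i'}/c_{i'}d_i)|\le q^{-B}$. The integers $c_id_{i'}$ and $c_{i'}d_i$ are at most $q^{2A}$, so they are equal. As $(c_i,c_{i'})=(d_i,d_{i'})=1$, it follows that $\rho_i=1$. Hence
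$$I_1=\{i\in I:\ \Phi_i(z)=\Phi_{j(i)}(y)\}$$
contains all but at most $n/50$ of the large indices.

**(c) The equality $u=q^\theta$.** Choose $I_2\subseteq I_1$ with constant pattern and $|I_2|\gg n$. We claim that $\varphi(j(i))$ takes more than $\log^2n$ values on $I_2$.

Suppose not. A prime $r\mid j$ has $r-1\mid\varphi(j)$. By the divisor bound, all the $j(i)$ with $i\in I_2$ are then composed of primes from a set of size $n^{o(1)}$. Only $o(n)$ integers up to $2m$ are of this kind. Indeed, for fixed $\eta>0$, those with a prime factor above $n^\eta$ number at most $n^{1-\eta+o(1)}$. The limiting proportion of integers with no such factor tends to $0$ with $\eta$. This contradicts $|I_2|\gg n$ and proves the claim.

So there are $i,i'\in I_2$ with $0<|U|\ll n/\log^2n$. By (13),
$$|U\log u-Q\log q|\le q^{-B}.$$
Together with (12), this gives $|\theta U-Q|\le o(1)+2q^{-B}<1/72$. Hence $Q=\theta U$, and so $|\log u-\theta\log q|\le q^{-B}$.

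Write $\theta=a/b$ with $a,b\le9$. Then $|\log(u^b/q^a)|\le9q^{-100}$. Since $u^b$ and $q^a$ are integers, they are equal.

**(d) The equality $y=z$.** There are $2n/15+O(1)$ integers prime to $6$ in $(0.6n,n)$, and all of them are large indices. Choose one of them, $i$, in $I_1$.

Using the standard identities for $\Phi_i(-x)$, write $\Phi_i(z)=\Phi_e(q)$ and $\Phi_{j(i)}(y)=\Phi_{e'}(u)$. Here $e\in\{i,2i\}$. By Zsigmondy's theorem, the largest order of $p$ modulo a prime divisor of $\Phi_e(p^f)$ is $fe$. The same applies to $u=p^{\theta f}$, so $e=\theta e'$. Neither $8$ nor $9$ divides $e$, and therefore $\theta=1$.

Thus $u=q$, the types agree, $e=e'$, and $m=n+O(\log n)$. If $y=-z$, then the type is A and $j(i)=2i>m$, which is impossible. So $y=z$.

### Step 7. Recovering the size and the sign

Step 6 applies to every $S_t$, so Lemma 1 applies both to $L^k$ and to $\prod S_t$. For $X\in\{L,S_1,\dots,S_k\}$, let $\Sigma(X)$ be the set of values (length, sign) of the pairs in $\omega(X)$.

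By (3) and (10), there are spread systems prime to $E$ with any prescribed lengths and signs in the allowed range. In type BCD, take the first weight odd and the second sign $-1$; the first sign can then be chosen freely.

Prescribe a value from $\Sigma(S_t)$ for each $x_t$. Then $\prod x_t\in\omega(M/N)$, so $\prod x_t\in\omega(L^k)$ by (5). By Lemma 1, each $x_t$ lies in $\omega(L)$. Hence $\Sigma(S_t)\subseteq\Sigma(L)$.

Conversely, prescribe the same value from $\Sigma(L)$ for all $x_t$. By (8) and Lemma 1, each $\omega(S_t)$ contains one of these pairs. Hence $\Sigma(S_t)=\Sigma(L)$.

By Lemma 1(1), $S_t$ and $L$ have the same size and the same admissible signs. So they are isomorphic or twins. Finally, all $S_t$ have characteristic $p$, so by Step 4 every prime in $\pi(N)$ divides $\Delta$ or has bounded weight. This proves Theorem A. ∎

## 4. Proof of Theorem B

Throughout this section $n$ is large in terms of $k$. In §§4.1–4.3 the group $L$ has no twin.

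Let $x$ be a pair of length $n-1$ or $n$. An element of order $x$ in $L$ lifts to a matrix of the same order whose eigenvalues other than $1$ are distinct. Its centralizer in $L$ is therefore a $p'$-group, with one exception. If $L=Sp_{2n}(q)$, with $q$ even, and the length is $n-1$, the centralizer is the direct product of a $p'$-group and $SL_2(q)$. Thus
$$px\notin\omega(L)\ \text{ outside the exceptional case},\qquad4x\notin\omega(L)\ \text{ in it}.\tag{14}$$

### 4.1. Nontrivial modules

**Proposition 5.** *Let $V$ be a nontrivial irreducible $\mathbb F_rL^k$-module. Then $\omega(V\rtimes L^k)\not\subseteq\omega(L^k)$.*

*Proof.* Suppose that the inclusion holds. Then $r\in\pi(L)$.

**Case 1: $r\ne p$.** Let $r\in R_e$, and put $C=2k+10$.

Suppose $w(e)>C$. Choose primes $s_1,\dots,s_k$ of distinct weights in $(n-C,n-2]$ that are neither multiples of $w(e)$ nor powers of $2$. Lemma 4 gives $rs_1\cdots s_k\in\omega(L^k)$, contrary to (T4). So $w(e)\le C$.

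Let $h=\operatorname{lcm}(2,e)\,r^l$, where $l\ge0$ is minimal such that
$$\max(r,3)\,h/2>h+C.$$
If $l>0$, then $h/r\le2C$ and $r\le C+2$. So $h$ is bounded in terms of $k$. Put $r^\alpha=(q^h-1)_r$.

Suppose $r^{\alpha+1}$ divides $z^a\pm1$. Lifting the exponent in $q^{2a}-1$ shows that $rh\mid2a$ if $r$ is odd, and $2h\mid a$ if $r=2$. In both cases
$$r\mid a\quad\text{and}\quad a>h+C.\tag{15}$$

We may assume that the first factor of $L^k$ acts faithfully on $V$. Decompose its natural module into parts of sizes $h+4$ and $n-h-4$, with the first of plus type in the orthogonal case.

The group acting on the first part contains $SL_{h+2}(q)$, or $SL_{h/2+2}(q^2)$ in the unitary case. It therefore contains a Frobenius group with kernel $U$ of order $q^h$ and cyclic complement of order $q^h-1$. Let $g$ be an element of order $r^\alpha$ in this complement. Then $U\langle g\rangle$ embeds in the first factor and commutes with the quasisimple subgroup $H$ arising from the second part.

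Choose primes $s_1,\dots,s_k$ of distinct weights in $[n-h-C,\,n-h-6]$ that are neither multiples of $r$ nor powers of $2$. Start with the nonzero module $[V,U]$, and apply Lemma 3 successively to $H$ and to the other $k-1$ factors of $L^k$. We obtain an element $x$ of order $s_1\cdots s_k$ that commutes with $U\langle g\rangle$ and has a nonzero fixed space $W$ on $[V,U]$.

Since $C_W(U)=0$ and $U\langle g\rangle$ is a Frobenius group, $W$ is a free $\mathbb F_r\langle g\rangle$-module. So the coset $Wg$ contains an element of order $r^{\alpha+1}$. Thus $r^{\alpha+1}s_1\cdots s_k\in\omega(L^k)$, contrary to (T4) and (15).

**Case 2: $r=p$.** After extending scalars, $V$ contains a tensor product $V_1\otimes\dots\otimes V_k$ of irreducible $L$-modules. By Steinberg's theorems, each $V_t$ is a module for the simply connected algebraic group, and every irreducible module for that group is a tensor product of Frobenius twists of restricted ones.

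By Premet's theorem [P], in types $A_{n-1}$ and $D_n$ a restricted irreducible module has the same set of weights as in characteristic zero. So it has the weight zero or a whole Weyl orbit of minuscule weights. In the usual coordinates $\epsilon_1,\dots,\epsilon_n$, these orbits are:

- in type $A_{n-1}$, the sums of $l$ distinct $\epsilon_i$, for a fixed $l$;
- in type $D_n$, the set $\{\pm\epsilon_i\}$ and the two half-spin orbits.

Choose a spread system $x_1,\dots,x_k$ with all lengths $n-1$. In type A take the first weights even. Otherwise take all signs $-1$ and no weight a power of $2$. Let $g_t\in L$ have order $x_t$, and lift it to an element of the same order in the algebraic group. Regard it as an element of a maximal torus with $\epsilon_n(g_t)=1$.

*Claim: every minuscule orbit contains a weight that is trivial on $g_t$.* Let $a>b$ be the weights of the pair $x_t$.

In type A, the first $a$ eigenvalues of $g_t$ fall into inverse pairs. The next $b$ have product $1$, and the last is $1$. So there is a set of $l$ eigenvalues with product $1$ for every $l$ in $[0,a+1]\cup[b,n]=[0,n]$.

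In type $D_n$, the weight $\epsilon_n$ is trivial on $g_t$. For the half-spin orbits, let $d$ be the $2$-part of $a$, so that $d<a$. The polynomial
$$(1+X+\dots+X^{d-1})\,\frac{X^a+1}{X^d+1}$$
has degree $a-1$, and all its coefficients are $\pm1$. Its value at $q$ is divisible by the first prime of $x_t$. The first $a$ coordinates of $g_t$ are $\lambda,\lambda^q,\dots,\lambda^{q^{a-1}}$, where $\lambda$ has that prime order. Hence some signed sum of $\epsilon_1,\dots,\epsilon_a$ is trivial on $g_t$. The same holds for the next $b$ coordinates. The sign of $\epsilon_n$ is free and $g_t$ has odd order, so each half-spin orbit contains a weight trivial on $g_t$. This proves the claim.

If $L$ is not symplectic, it follows that $C_{V_t}(g_t)\ne0$ for every $t$. Then $px_1\cdots x_k\in\omega(L^k)$, contrary to Lemma 1 and (14).

Let $L=Sp_{2n}(q)$ with $q$ even. Restrict $V_t$ to the subgroup of type $D_n$ containing the chosen maximal torus, and apply the claim to a composition factor. We obtain a weight $\nu=\sum2^i\nu_i$ of $V_t$ in which each $\nu_i$ is trivial on $g_t$ and is zero, $\pm\epsilon_n$, or a half-spin weight. In particular $C_{V_t}(g_t)\ne0$.

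If every $V_t$ has the weight zero, then every element of odd order in $L^k$ has a nonzero fixed vector in $V$. A spread system with all lengths $n$ then contradicts Lemma 1 and (14).

So for some $t$ the $\nu_i$ are not all zero. We can arrange that $\nu$ has nonzero last coordinate. If some $\nu_i$ is $\pm\epsilon_n$, change its sign if necessary. Otherwise that coordinate is a nonempty signed sum of distinct powers of $2$.

The algebraic subgroup $SL_2$ with roots $\pm2\epsilon_n$ centralizes $g_t$. It now acts nontrivially, and hence faithfully, on $C_{V_t}(g_t)$. So a transvection in the $t$-th factor commutes with $(g_1,\dots,g_k)$ and acts nontrivially on the fixed space of this element in $V$. This gives $4x_1\cdots x_k\in\omega(L^k)$, again contrary to Lemma 1 and (14). ∎

### 4.2. Trivial modules and part 1

**Lemma 6.** *Let $L$ be in the list of Theorem B, and let $r$ be a prime. There is a spread system with $x_t\in\omega(L)$, $r\nmid x_t$ and $rx_t\notin\omega(L)$ for all $t$. Consequently $\omega(L^k\times Z_r)\ne\omega(L^k)$.*

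*Proof.* The last assertion follows from the first by Lemma 1. For $r=p$, use pairs of length $n$ and admissible sign, together with (14).

Let $r\in R_e$. We choose pairs in $\omega(L)$, of weights $a,b$, so that every maximal torus of order divisible by the pair has order prime to $r$. The conditions below can be met in each interval prescribed for $a$.

*Suppose $e\ge3$.* Take length $n-1$, with both signs $-1$ in type BCD. The block of size $1$ has number prime to $r$. The other two blocks do too, provided $a$ avoids at most two residues modulo $e$.

*Suppose the type is A and $e=2$.* Take $a$ and $b$ odd, with $a+b\in\{n-1,n\}$.

*Suppose the type is A and $e=1$.* Then $r\mid n$ and $D=(z-1)^2$. Take $a+b=n$ with $r\nmid a$. The order of the torus is congruent to $\pm ab\not\equiv0$ modulo $r$.

*Suppose the type is BCD and $e\le2$.* Choose $\eta=\pm1$ with $q\equiv\eta$ modulo $r$, or modulo $4$ if $r=2$. Give a block of size $l$ the sign $-\eta^l$. Its number is prime to $r$ if $r$ is odd, and is $2$ modulo $4$ if $r=2$. The sign $+1$ occurs only for odd $l$, so classes with the required weights and signs exist.

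If $\eta^n$ is admissible, take two such blocks with $a+b=n$. This covers $r=2$, since then $L$ is as in (iii) and $D=4$.

Otherwise $r$ is odd and $L=P\Omega^\varepsilon_{2n}(q)$ with $\varepsilon=-\eta^n$. Take $a+b=n-1$. The last block is forced to have sign $-\eta$, so its number is also prime to $r$. ∎

*Proof of part 1.* Let $\omega(G)=\omega(L^k)$. By Theorem A, $L^k\le G/N\le\operatorname{Aut}(L^k)$. Suppose $N\ne1$.

We use the following reduction [G, Lemma 2.3]. If a finite group $H$ maps onto $X$ with nontrivial kernel and $\omega(H)\subseteq\omega(X)$, then $\omega(V\rtimes X)\subseteq\omega(X)$ for some nontrivial elementary abelian group $V$ on which $X$ acts.

Apply this to the preimage of $X=L^k$ in $G$, and replace $V$ by an irreducible submodule. By Proposition 5, this module is trivial. Hence $\omega(L^k\times Z_r)=\omega(L^k)$ for some prime $r$.

So far we have used only that $L$ has no twin, which proves the criterion in Remark 4. If $L$ is in the list, Lemma 6 gives a contradiction. Thus $N=1$. ∎

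### 4.3. Proof of part 3

Suppose $L^k<G\le\operatorname{Aut}(L^k)$ and $\omega(G)=\omega(L^k)$. Take $g\in G$ of prime order $s$ modulo $L^k$.

Suppose $g$ moves a factor. As $x$ runs over that factor, so does the corresponding coordinate of $(xg)^s$. Thus $G$ has an element of order $s\,(\exp L)_s$, which is impossible.

So $g\in(\operatorname{Aut}L)^k$. The group $L$ has no outer diagonal automorphisms. We may therefore take each coordinate of $g$ to be trivial or a field, graph or graph-field automorphism of order $s$.

*Suppose $s$ is odd.* Then $L$ is as in (ii) and $q=q_0^s$. The element $g$ centralizes $L_0^k$, where $L_0$ is the corresponding group over $\mathbb F_{q_0}$.

Apply Lemma 6 with $r=s$, taking all weights prime to $s$. This excludes at most two residues of $a$ modulo $s$. In type BCD the lemma itself excludes residues only if $e\ge4$ is even. In that case $s\ge5$ and $2/e+2/s\le9/10$, so the choice is always possible.

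For each index $i$ involved, take a prime modulo which $q_0$ has order $i$. Since $s\nmid i$, this prime lies in $R_i$. Then every $x_t$ lies in $\omega(L_0)$, so $s\prod x_t\in\omega(G)\setminus\omega(L^k)$.

*Suppose $s=2$ and some coordinate is a field or graph-field automorphism $\phi$.* By Shintani descent, every element of $C_L(\phi)$ is conjugate in the algebraic group to the square of an element of $L\phi$. Taking a regular unipotent element, we get $2(\exp L)_2\in\omega(G)$, which is impossible.

*Suppose $s=2$ and all nontrivial coordinates are graph automorphisms.* For orthogonal $L$, an element whose order is a pair of length $n-1$ commutes with an orthogonal transvection. For $L=PSL_n(2)$, the outer coset contains an involution with centralizer $Sp_{2\lfloor n/2\rfloor}(2)$. The spectrum of this centralizer contains all pairs of length $2\lfloor n/2\rfloor$ with both weights even.

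In both cases $2\prod x_t\in\omega(G)$ for a spread system of such pairs. This contradicts Lemma 1 and (14). Hence $G=L^k$. ∎

### 4.4. Proof of part 2

Let $L$ be outside the list. In type A, let $r$ be a prime divisor of $(q-\varepsilon)/(n,q-\varepsilon)$. In type BCD we have $q$ odd and $D=2$, and we put $r=2$.

Every maximal torus with at least two blocks has order divisible by $r$. The tori with one block are cyclic, and at most one of their orders is prime to $r$.

Let $x=\operatorname{lcm}(x_1,\dots,x_k)$ be prime to $r$, where $x_t\in\omega(L)$. The $p$-part of $x$ is needed in only one coordinate. Since $k\ge3$, we may assume that $x_1$ and $x_2$ are prime to $p$.

If $x_1$ or $x_2$ is an element order of a maximal torus of order divisible by $r$, multiply it by $r$. Otherwise both divide the order of the same cyclic torus, and we replace $(x_1,x_2)$ by $(\operatorname{lcm}(x_1,x_2),r)$. In either case $rx\in\omega(L^k)$.

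So $L^k\times Z_r^{\,l}$ is isospectral to $L^k$ for every $l\ge1$. This completes the proof of Theorem B. ∎
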